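\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fock}{{\rm Fock}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\dg}{{\rm deg}}
\newcommand{\dv}{{\rm deg}^{\vee}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Chiral rings of $(0,2)$ toric models of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vertex algebras proposed by Borisov and Kaufmann
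for $(0,2)$ toric models have nonnegative twisted weights and
finite-dimensional weight spaces, under two explicit conditions on
their coefficients. Their heterotic chiral rings therefore exist in
every rank and at any distance from the $(2,2)$ locus. We calculate
the underlying vector spaces and show that their dimensions do not
jump under regular $(0,2)$ deformations of Batyrev--Borisov data.
\end{abstract}

\maketitle

\section{Introduction}
A Calabi--Yau manifold with a suitable holomorphic vector bundle is
expected to define a $(0,2)$ superconformal field theory. The
half-twist of this theory is a vertex algebra with two weight
gradings $H_A$ and $H_B$. If these gradings are nonnegative, then
their kernels are supercommutative rings, called the heterotic chiral
rings or topological rings of the theory. The first of them is the
quantum sheaf cohomology of the bundle \cite{KS}.

For the tangent bundle, nonnegativity is explained by unitarity and
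the left-moving $N=2$ supersymmetry. For other bundles this
supersymmetry is absent, and the very existence of the rings is a
problem. Adams, Distler and Ernebjerg \cite{ADE} gave physical
arguments that the rings exist near the $(2,2)$ locus, and that they
exist on the whole moduli space when the bundle has rank less than
eight. For deformations of the tangent bundle of a smooth toric
variety, quantum sheaf cohomology was constructed directly in
\cite{DGKS}, without the surrounding vertex algebra.

In the toric Calabi--Yau setting the problem has a precise
mathematical form. Borisov \cite{B1} associated to a pair of dual
reflexive Gorenstein cones the cohomology of a lattice vertex algebra
with respect to an explicit differential. He proved nonnegativity for
strongly non-degenerate $(2,2)$ coefficients in \cite{B2}, and
treated Berglund--H\"ubsch data in \cite{B3}. Borisov and Kaufmann
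\cite{BK} modified the differential so as to describe the $(0,2)$
models on the quintic found by Witten \cite{W}, and described their
chiral rings for generic coefficients. They also suggested the same
construction for general toric data, leaving open the conditions
under which it gives an algebra with the expected properties.

We supply such conditions. The data consist of a cone $C$, a vector
space $E$ of fermions, and two vector-valued Laurent polynomials $F$
and $G$, which play the roles of the complex and K\"ahler parameters.
The cone need not be reflexive, the dimension of $E$ is not tied to
that of $C$, and the data need not be a deformation of a $(2,2)$
model. Let $V_{F,G}$ be the resulting vertex algebra. We call $G$
\emph{regular} if it vanishes only at the origin of the affine toric
variety ${\rm Spec}\,\CC[C]$.

\medskip\noindent
{\bf Theorem \ref{main}.}
\emph{Let $G$ be regular. Then $H_B\geq 0$ on $V_{F,G}$, and its
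kernel is the cohomology of an explicit complex $\cW_{F,G}$ of Koszul
type. If this kernel is finite-dimensional, then $H_A\geq 0$ as well,
the two chiral rings are isomorphic as vector spaces, and all
eigenspaces of $H_A$ and of $H_B$ are finite-dimensional.}
\medskip

The finiteness hypothesis is obviously necessary for the last
conclusion, and Proposition \ref{jacobian} deduces it from a Jacobian
criterion. For the models of \cite{BK} on a hypersurface of degree
$d$ in $\PP^{d-1}$, where the bundle has rank $d-2$, it suffices that
the polynomials defining the bundle have no common projective zero
and that the K\"ahler parameter avoids one explicit value. Here $d$
is arbitrary, see Example \ref{example}.

Our second result concerns the size of the rings. We fix dual
reflexive Gorenstein cones and consider the natural linear space of
$(0,2)$ deformations of the $(2,2)$ coefficients, which we call
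\emph{facial} pairs.

\medskip\noindent
{\bf Theorem \ref{nojump}.}
\emph{For all facial pairs with $F$ and $G$ regular, the chiral rings
of $V_{F,G}$ are isomorphic as vector spaces to the stringy
cohomology space of the two cones, and the elliptic genus of
$V_{F,G}$ is that of the $(2,2)$ model.}
\medskip

These are theorems about the algebras $V_{F,G}$. The identification
of $V_{F,G}$ with the half-twist of a physical theory is a conjecture
of \cite{BK}, which we do not address. We also do not claim that
regularity of $G$ is necessary.

The proof uses a filtration from \cite{B2} that replaces part of the
differential by a Koszul differential. There the Koszul homology is
estimated by degenerating to a triangulation, which requires general
coefficients. We estimate it by local cohomology with supports
adapted to the weight, a device familiar from geometric invariant
theory \cite{T}. Finiteness then comes from comparing the estimates
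for two translates of $C$. Independence of the cohomology from such a
choice of cone goes back to \cite{B1,B3}, and we prove the version
that we need.

Sections \ref{sec.lattice} and \ref{sec.models} fix the notation and
define the algebras. Section \ref{sec.koszul} is pure commutative
algebra and contains the basic estimate. The main theorem is proved
in Section \ref{sec.main} and applied in Section \ref{sec.rings}.
Section \ref{sec.open} records three remaining questions.

\section{Lattice vertex algebras}\label{sec.lattice}
Our reference for vertex algebras, always understood in the super
sense, is \cite{Kac}. The field of an element $v$ is written
$Y(v,z)=\sum_j v_{(j)}z^{-j-1}$.

Let $M$ and $N$ be dual lattices of rank $d\geq1$. The pairing
$m\cdot n$ defines a symmetric form on $M\oplus N$ for which $M$ and
$N$ are isotropic. Let $E$ be a finite-dimensional complex vector
space. We introduce even operators $a_i$ for $a\in(M\oplus N)_\CC$
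and $i\neq0$, and odd operators $\phi_j,\psi_j$ for $\phi\in E$,
$\psi\in E^*$ and $j\in\ZZ$. Their nonzero supercommutators are
$$
[a_i,b_{-i}]=i\,(a\cdot b),\qquad
[\phi_j,\psi_{-j}]=\langle\phi,\psi\rangle .
$$
They act on the free supercommutative algebra $\cO$ on the creation
operators $a_{-i}$ $(i\geq1)$, $\phi_{-j}$ $(j\geq1)$ and
$\psi_{-j}$ $(j\geq0)$. The remaining operators act by derivations.

For $S\subseteq(M\oplus N)_\RR$ let $\Fock_S$ be the direct sum of
copies $\cO|m,n\rangle$ of $\cO$ over the lattice points $(m,n)$ of
$S$. The space $\Fock_{M\oplus N}$ is a vertex algebra with vacuum
$|0,0\rangle$, namely the tensor product of a lattice algebra and
free fermions. It contains the fields
$$
\phi(z)=\sum_j\phi_jz^{-j-1},\qquad \psi(z)=\sum_j\psi_jz^{-j}.
$$
The fields of $|m,0\rangle$ and $|0,n\rangle$ act on
$\cO|m',n'\rangle$ by
\begin{equation}\label{vertex}
e^m(z)=(-z)^{m\cdot n'}\gamma_m\Gamma_m(z),\qquad
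e^n(z)=z^{m'\cdot n}\gamma_n\Gamma_n(z).
\end{equation}
Here $\gamma_a$ translates the lattice point by $a$, and
$$
\Gamma_a(z)=\exp\Big(\sum_{i>0}\frac{a_{-i}z^i}{i}\Big)
\exp\Big(-\sum_{i>0}\frac{a_iz^{-i}}{i}\Big).
$$

We give $\cO$ two gradings by prescribing them on the generators:
$$
\begin{array}{c|ccc}
 & a_{-i} & \phi_{-j} & \psi_{-j}\\ \hline
w_A & i & j-1 & j+1\\
w_B & i & j & j
\end{array}
$$
Each is nonnegative and has finite-dimensional components. Given
$\dg\in M$ and $\dv\in N$, we define three integer gradings on
$\cO|m,n\rangle$ by
\begin{equation}\label{gradings}
\begin{gathered}
H_A=m\cdot(n+\dv)+w_A,\qquad H_B=(m+\dg)\cdot n+w_B,\\
\delta=m\cdot\dv+\dg\cdot n.
\end{gathered}
\end{equation}
In physical terms, $\frac12(H_A+H_B)$ is the conformal weight and
$H_B-H_A$ is the $U(1)$ charge.

\begin{remark}\label{ring}
If $v$ has weight $h$ for $H_A$ or for $H_B$, then $v_{(j)}$ changes
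that weight by $h-j-1$. In any vertex algebra with such a grading and
without negative weights, elements $v,v'$ of weight zero satisfy
$v_{(j)}v'=0$ for $j\geq0$. Their fields supercommute, so
$v_{(-1)}v'$ is an associative supercommutative product on the weight
zero part. We call the resulting rings the $A$-ring and the $B$-ring.
\end{remark}

\section{Vertex algebras of $(0,2)$ toric models}\label{sec.models}
\begin{definition}\label{data}
A \emph{$(0,2)$ toric model} consists of $M,N,E,\dg,\dv$ as above,
finite sets $\Delta\subset M$ and $\Delta^\vee\subset N$, and vectors
$F_m\in E$ for $m\in\Delta$ and $G_n\in E^*$ for $n\in\Delta^\vee$.
We impose three conditions.
\begin{enumerate}
\item $m\cdot\dv=1$, $\dg\cdot n=1$ and $m\cdot n\geq0$ for all
$m\in\Delta$ and $n\in\Delta^\vee$.
\item $\langle F_m,G_n\rangle=0$ whenever $m\cdot n=0$.
\item The cone $C\subset N_\RR$ spanned by $\Delta^\vee$ has
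dimension $d$ and contains $\dv$ in its interior.
\end{enumerate}
\end{definition}

Let $K\subset M_\RR$ be the cone dual to $C$. It contains $\Delta$
but need not be spanned by it. The primitive generators of the rays
of $C$ form a subset $\cR$ of $\Delta^\vee$. We denote the primitive
generators of the rays of $K$ by $u_1,\dots,u_s$ and put
$$
r=\dg\cdot\dv,\qquad \kappa=\max_{i,\;\rho\in\cR}u_i\cdot\rho .
$$
The functional $\dv$ is positive on $K\setminus\{0\}$, and $\dg$ is
positive on $C\setminus\{0\}$.

Consider the operator $D=D_F+D_G$, where
$$
D_F=\Res_{z=0}\sum_{m\in\Delta}F_m(z)e^m(z),\qquad
D_G=\Res_{z=0}\sum_{n\in\Delta^\vee}G_n(z)e^n(z).
$$

\begin{proposition}
The operators $D_F$ and $D_G$ are anticommuting odd derivations of
square zero. They preserve $H_A$ and $H_B$ and raise $\delta$ by one.
\end{proposition}

\begin{proof}
The residue of a field is a derivation. Two summands of $D_F$, or two
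summands of $D_G$, have a nonsingular operator product. In the
product of $F_m(z)e^m(z)$ and $G_n(w)e^n(w)$, the bosons give a
factor $(z-w)^{m\cdot n}$ and the fermions give a simple pole with
residue $\langle F_m,G_n\rangle$. By (1) and (2) this product is
nonsingular too. Finally, by \eqref{gradings} each summand is the
field of an element with $H_A=H_B=\delta=1$.
\end{proof}

\begin{definition}
The vertex algebra $V_{F,G}$ is the cohomology of the subalgebra
$\Fock_{M\oplus C}$ with respect to $D$.
\end{definition}

For the quintic this is \cite[Definition 3.1]{BK}. The $(2,2)$ case
is $E=M_\CC$, $F_m=f(m)m$ and $G_n=g(n)n$ with scalars $f(m),g(n)$.

Let $\CC[K]$ and $\CC[C]$ be the semigroup rings of the lattice
points of the two cones, with monomials $x^m$ and $y^n$. We write
$F=\sum F_mx^m$ and $G=\sum G_ny^n$.

\begin{definition}\label{regular}
We call $G$ \emph{regular} if the elements $\langle\phi,G\rangle$ for
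$\phi\in E$ generate an ideal of finite codimension in $\CC[C]$.
Regularity of $F$ is defined in the same way, using $\CC[K]$.
\end{definition}

For a lattice point $m\in K$ the element $|m,0\rangle$ is a cocycle
with $H_B=0$, since its operator products with the summands of $D$
are nonsingular.

\begin{definition}\label{compact}
The model is \emph{compact} if for each $i$ there is $k\geq1$ such
that $|ku_i,0\rangle$ is zero in $V_{F,G}$.
\end{definition}

The following complex is the $(0,2)$ version of a complex of Borisov
and Mavlyutov \cite{BM}. Let $\CC[L]$ be the quotient of
$\CC[K]\otimes\CC[C]$ by the ideal spanned by the $x^my^n$ with
$m\cdot n>0$. Set
$$
\cW_{F,G}=\CC[L]\otimes\wedge E^*,\qquad
d_{F,G}=\sum_{m\in\Delta}x^m\,\iota(F_m)
+\sum_{n\in\Delta^\vee}y^n\,G_n\wedge ,
$$
where $\iota$ denotes contraction. Condition (2) gives $d_{F,G}^2=0$.

\section{Koszul complexes over semigroup rings}\label{sec.koszul}
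For $\nu\in M$ put
$$
\mu(\nu)=\max\Big(0,\ \max_{\rho\in\cR}(-\nu\cdot\rho)\Big).
$$
Thus, for $t\geq0$, we have $\mu(\nu)\leq t$ if and only if
$\nu\in K-t\,\dg$. For $S\subseteq\cR$ consider the $N$-graded
\v Cech complex
$$
\check C(S)=\bigotimes_{\rho\in S}
\big(\CC[C]\to\CC[C][y^{-\rho}]\big).
$$
The tensor product is over $\CC[C]$, and each factor lies in degrees
$0$ and $1$.

\begin{lemma}\label{cech}
Suppose that $S=\{\rho\in\cR:\nu\cdot\rho<0\}$ is nonempty. If the
cohomology of $\check C(S)$ is nonzero in degree $n\in N$, then
$\nu\cdot n\geq\mu(\nu)/\kappa$.
\end{lemma}

\begin{proof}
Assume that $\nu\cdot n<\mu(\nu)/\kappa$, and let $U$ be the set of
those $u_i$ with $u_i\cdot n<0$. The localization indexed by
$T\subseteq S$ contains $y^n$ unless some $u\in U$ vanishes on $T$.
Let $\Sigma$ be the simplicial complex formed by these exceptional
sets $T$. The degree $n$ part of $\check C(S)$ is the kernel of the
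restriction from the augmented cochain complex of the full simplex on
$S$ to that of $\Sigma$. It is acyclic if $U$ is empty. Otherwise it
is enough to prove that $\Sigma$ is contractible.

Choose $\rho\in S$ with $\nu\cdot\rho=-\mu(\nu)$, and a real number
$0\leq\eta<1/\kappa$ with $\nu\cdot n\leq\eta\mu(\nu)$. The vector
$n'=n+\eta\rho$ satisfies $\nu\cdot n'\leq0$. Since $u_i\cdot n$ is
an integer and $0\leq\eta\,u_i\cdot\rho<1$, we have $u_i\cdot n'<0$
precisely when $u_i\in U$.

Consider the nonempty polyhedron $X=\{p\in C:\nu\cdot p\leq-1\}$, and
let $Y$ be the union of its faces $X\cap u^\perp$ for $u\in U$. The
continuous map
$$
p\longmapsto p+\Big(\min_{u\in U}\frac{u\cdot p}{-u\cdot n'}\Big)n'
$$
sends $X$ into $Y$ and fixes $Y$. So $Y$ is a retract of a convex set
and is contractible.

A face of $C$ meets $X$ if and only if it contains an element of $S$.
Hence the cover of $Y$ by the faces $X\cap u^\perp$ has the same
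nerve as the cover of $\Sigma$ by the simplices on $S\cap u^\perp$.
By the nerve theorem, $\Sigma$ is contractible.
\end{proof}

\begin{proposition}\label{koszul}
Let $\nu\in M$, and let $P$ be a finite-dimensional vector space with
two integer gradings $q$ and $w$, where $w\geq0$. Let
$\partial=\sum_{n\in\Delta^\vee}y^n\otimes T_n$ be a differential on
$\cK=\CC[C]\otimes P$ such that $T_n$ raises $q$ by one and changes
$w$ by $-\nu\cdot n$. Assume that the cohomology of $\cK$ is killed
by a power of the maximal monomial ideal. Then this cohomology is
concentrated in the degrees where
$$
\nu\cdot n+w\geq\mu(\nu)/\kappa\qquad\text{and}\qquad
\dg\cdot n\leq d-1.
$$
\end{proposition}

\begin{proof}
With the grading $q$, the complex $\cK$ is a bounded complex of free
$\CC[C]$-modules. It becomes acyclic when any $y^\rho$ is inverted.
So for every $S\subseteq\cR$ the projection
$\check C(S)\otimes_{\CC[C]}\cK\to\cK$ is a quasi-isomorphism.
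Filtering by $q$, we obtain a spectral sequence from
$H(\check C(S))\otimes P$ to $H(\cK)$. All of its maps preserve the
gradings $\nu\cdot n+w$ and $\dg\cdot n-q$.

If $\nu\in K$, the first inequality holds on $\cK$ itself. Otherwise
it follows from Lemma \ref{cech} and $w\geq0$.

For the second inequality take $S=\cR$, so that $\check C(S)$
computes local cohomology at the origin. For a normal semigroup ring
this is concentrated in cohomological degree $d$, and is spanned by
the $y^{n'}$ with $-n'$ in the interior of $C$
\cite[Section 6.3]{BH}. A class with gradings $(\dg\cdot n,q)$
therefore comes from a term with gradings $(\dg\cdot n',q')$, where
$q=q'+d$ and $\dg\cdot n-q=\dg\cdot n'-q'$. This gives
$\dg\cdot n=\dg\cdot n'+d\leq d-1$.
\end{proof}

\section{Main Theorem}\label{sec.main}
The operator $D_G$ does not change the $M$-component of a lattice
point. We begin by estimating its cohomology on a translate of $C$.
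The filtration in the proof is the one used in
\cite[Section 6]{B2}.

\begin{proposition}\label{estimate}
Let $G$ be regular, $m\in M$ and $n_0\in N$. The $D_G$-cohomology of
$\Fock_{m\oplus(C+n_0)}$ is concentrated in the degrees where
\begin{align}
H_B&\geq(m+\dg)\cdot n_0+\mu(m+\dg)/\kappa,\label{estB}\\
H_A&\geq m\cdot(n_0+\dv)+\mu(m)/\kappa,\label{estA}\\
\dg\cdot n&\leq\dg\cdot n_0+d-1.\label{estdeg}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{vertex}, translation by $n_0$ commutes with $D_G$. It
changes $H_B$ by $(m+\dg)\cdot n_0$ and $H_A$ by $m\cdot n_0$. We may
therefore take $n_0=0$ and identify the complex with
$\CC[C]\otimes\cO$.

Filter it by the number of bosonic creation operators from $N_\CC$
minus the number of those from $M_\CC$. Every term of
$\Gamma_n(z)-1$ strictly increases this number. The differential on
the associated graded complex is therefore
$$
\partial=\sum_{n\in\Delta^\vee}y^n\otimes(G_n)_{j(n)},\qquad
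j(n)=m\cdot n+1=(m+\dg)\cdot n .
$$
For fixed values of $H_A$, $H_B$ and $\dg\cdot n$ the space is
finite-dimensional, so the filtration is finite. It is thus enough to
prove the three bounds for $\partial$.

Let $I$ be the finite set of values of $j(n)$, and let $P$ be the
exterior algebra on the creation operators among the $\psi_j$ and
$\phi_{-j}$ with $j\in I$. Then $\cO=P\otimes\cO'$, and $\partial$
acts only on the factor $\cK=\CC[C]\otimes P$. Since $w_A$ and $w_B$
are nonnegative on $\cO'$, we may discard this factor. For
$\phi\in E$ we have
$$
\Big[\partial,\ \sum_{j\in I}\phi_{-j}\Big]=\langle\phi,G\rangle .
$$
By regularity, the cohomology of $\cK$ is killed by a power of the
maximal monomial ideal.

Let $q$ count the operators $\psi$ minus the operators $\phi$. The
operator $(G_n)_{j(n)}$ raises $q$ by one, changes $w_B$ by
$-(m+\dg)\cdot n$ and changes $w_A$ by $-m\cdot n$. It remains to
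apply Proposition \ref{koszul} with $(\nu,w)=(m+\dg,w_B)$ and with
$(\nu,w)=(m,w_A)$.
\end{proof}

The gradings $m\cdot\dv$ and $\dg\cdot n$ make
$\Fock_{M\oplus(C+n_0)}$ a double complex with differentials $D_F$
and $D_G$. It is unbounded, so we check the convergence statement
that we need.

\begin{lemma}\label{zigzag}
Let $X$ be a quotient of this double complex, or the part of such a
quotient with a fixed value of $H_A$ or of $H_B$. If the
$D_G$-cohomology of $X$ vanishes in total degree $\delta$, then so
does its $D$-cohomology.
\end{lemma}

\begin{proof}
Let $v$ be a cocycle of degree $\delta$. Its component with the
largest value $b$ of $\dg\cdot n$ is killed by $D_G$, so it equals
$D_Gv'$ for some $v'$ with $\dg\cdot n=b-1$. All components of
$v-Dv'$ have $\dg\cdot n<b$. Since $\dg\cdot n\geq\dg\cdot n_0$ on
$X$, finitely many such steps reduce $v$ to zero.
\end{proof}

\begin{proposition}\label{truncate}
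Let $G$ be regular and $h\in\ZZ$.
\begin{enumerate}
\item The $H_B=h$ part of $\Fock_{M\oplus C}$ is acyclic for $h<0$.
For $h\geq0$ it is quasi-isomorphic to the $H_B=h$ part of the
subcomplex $\Fock_{(K-(\kappa h+1)\dg)\oplus C}$.
\item The $H_A=h$ part of $\Fock_{M\oplus(C-\dv)}$ is acyclic for
$h<0$. For $h\geq0$ it is quasi-isomorphic to the $H_A=h$ part of the
subcomplex $\Fock_{(K-\kappa h\,\dg)\oplus(C-\dv)}$.
\end{enumerate}
In both cases the smaller complex is bounded below and is
finite-dimensional in each degree $\delta$. For $h=0$ it is
isomorphic to $\cW_{F,G}$.
\end{proposition}

\begin{proof}
The indicated subspaces are subcomplexes because $\Delta\subset K$.
By \eqref{estB} with $n_0=0$, the $D_G$-cohomology at $m$ can be
nonzero in weight $H_B=h$ only if $\mu(m+\dg)\leq\kappa h$. So the
quotient by the subcomplex in (1) is $D_G$-acyclic in weight $h$, as
is the whole complex if $h<0$. Lemma \ref{zigzag} now gives (1).
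Part (2) follows in the same way from \eqref{estA} with $n_0=-\dv$.

The function $\delta$ is bounded below and proper on every translate
of $K\oplus C$. For a fixed lattice point, fixing $H_B$ or $H_A$
leaves a finite-dimensional part of $\cO$. This proves the finiteness
claim.

Now let $h=0$ in (1). Both summands of $H_B$ are nonnegative on the
subcomplex. Its weight zero part is therefore spanned by products of
the $\psi_0$ applied to $|m'-\dg,n'\rangle$, where $m'\in K$,
$n'\in C$ and $m'\cdot n'=0$. We identify this space with
$\cW_{F,G}$ by sending $|m'-\dg,n'\rangle$ to $x^{m'}y^{n'}$. Each
summand of $D$ preserves the space. Hence the summand of $m$ acts by
zero unless $m\cdot n'=0$, and in that case it acts by
$\gamma_m(F_m)_0$. The summand of $n$ acts by zero unless
$m'\cdot n=0$, and in that case it acts by $\gamma_n(G_n)_0$. The sum
of these operators is $d_{F,G}$.

In (2) the same calculation gives $\CC[L]\otimes\wedge E$, generated
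by the $\phi_{-1}$, with differential
$-\sum x^mF_m\wedge+\sum y^n\iota(G_n)$. The sign disappears after
rescaling $x^m$ by $(-1)^{m\cdot\dv}$. Finally, $\wedge E$ and
$\wedge E^*$ are isomorphic as ungraded modules over the Clifford
algebra of $E\oplus E^*$, which identifies the complex with
$\cW_{F,G}$.
\end{proof}

The two parts of Proposition \ref{truncate} refer to different
translates of $C$. Compactness allows us to compare them.

\begin{proposition}\label{translate}
If the model is compact, then for every $n_0\in N$ the inclusion
$\Fock_{M\oplus(C+n_0)}\subset\Fock_{M\oplus N}$ is a
quasi-isomorphism.
\end{proposition}

\begin{proof}
For $c\in\ZZ^s$ let $X_c$ be the sum of the $\cO|m,n\rangle$ with
$u_i\cdot n\geq c_i$ for all $i$. It is a module over the vertex
algebra $X_0=\Fock_{M\oplus C}$. The operator $D$ is the residue of
the field of an element of $X_0$, so $X_c$ is a subcomplex. Let
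$\epsilon_i$ be the $i$-th basis vector of $\ZZ^s$. Then
$X_{\epsilon_i}$ is an ideal of $X_0$, and $X_c/X_{c+\epsilon_i}$ is
a module over $B=X_0/X_{\epsilon_i}$.

Choose $k$ and an odd $v\in X_0$ with $Dv=|ku_i,0\rangle$. The
element $|-ku_i,0\rangle$ is a cocycle in $B$. Indeed, it is killed
by $D_F$ and by the summands of $D_G$ with $u_i\cdot n=0$, while the
other summands map it into $X_{\epsilon_i}$. Consequently
$v'=|-ku_i,0\rangle_{(-1)}v$ satisfies in $B$ the equation
$$
Dv'=|-ku_i,0\rangle_{(-1)}|ku_i,0\rangle=|0,0\rangle .
$$
It follows that $[D,v'_{(-1)}]$ is the identity on
$X_c/X_{c+\epsilon_i}$, so this quotient is acyclic.

Thus $X_c\subseteq X_{c'}$ is a quasi-isomorphism whenever $c'\leq c$
coordinatewise. The complex $\Fock_{M\oplus N}$ is the directed union
of the $X_c$, and $\Fock_{M\oplus(C+n_0)}$ is one of them.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be regular. Then $H_B\geq0$ on $V_{F,G}$, and the $B$-ring is
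isomorphic as a vector space to the cohomology of $\cW_{F,G}$. The
following conditions are equivalent.
\begin{enumerate}
\item The $B$-ring is finite-dimensional.
\item The model is compact.
\item Every eigenspace of $H_B$ is finite-dimensional.
\end{enumerate}
If they hold, then $V_{F,G}$ equals the cohomology of
$\Fock_{M\oplus N}$, the grading $H_A$ is nonnegative with
finite-dimensional eigenspaces, and the $A$-ring is isomorphic to the
$B$-ring as a vector space. Moreover, $\delta\leq h+d-1$ on the
eigenspaces $H_A=h$ and $H_B=h$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{truncate}(1), and the product
is given by Remark \ref{ring}. Clearly (3) implies (1). The cocycles
$|ku_i,0\rangle$ for $k\geq1$ have $H_B=0$ and distinct degrees
$\delta$, so (1) implies (2).

Assume (2). By Proposition \ref{translate}, we can calculate
$V_{F,G}$ together with its three gradings from $\Fock_{M\oplus N}$
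or from any $\Fock_{M\oplus(C+n_0)}$. Fix $h\geq0$. By Proposition
\ref{truncate}(1), the eigenspace $H_B=h$ is finite-dimensional in
each degree $\delta$ and vanishes for $\delta\ll0$. To bound $\delta$
from above, we take $n_0=\dv$. By \eqref{estB} and \eqref{estdeg},
the $D_G$-cohomology of weight $h$ then satisfies
$$
m\cdot\dv\leq h-r,\qquad \dg\cdot n\leq r+d-1.
$$
By Lemma \ref{zigzag}, the eigenspace vanishes for $\delta>h+d-1$.
This proves (3).

For $H_A$ we first take $n_0=-\dv$. Proposition \ref{truncate}(2)
gives nonnegativity and identifies the $A$-ring with the cohomology
of $\cW_{F,G}$. It also shows that the eigenspace $H_A=h$ is bounded
below and finite-dimensional in each degree. We then take $n_0=0$.
The bounds \eqref{estA} and \eqref{estdeg} give $m\cdot\dv\leq h$ and
$\dg\cdot n\leq d-1$, and Lemma \ref{zigzag} again yields
$\delta\leq h+d-1$.
\end{proof}

\section{Chiral rings and stringy cohomology}\label{sec.rings}
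We first give a test for compactness. Introduce a variable $x_\rho$
for each $\rho\in\cR$, and identify $x^m$ with the Laurent monomial
$\prod_\rho x_\rho^{m\cdot\rho}$. By condition (2) of Definition
\ref{data}, the expression
$$
R_\rho=x_\rho^{-1}\langle F,G_\rho\rangle
$$
is a polynomial. In the $(2,2)$ case it is $g(\rho)$ times the
derivative of $\sum f(m)x^m$ with respect to $x_\rho$.

\begin{proposition}\label{jacobian}
Suppose that all the monomials $x^{u_i}$ vanish at every common zero
in $\CC^{\cR}$ of $F$ and the polynomials $R_\rho$. Then the model is
compact. In particular, it is compact if $F$ is regular.
\end{proposition}

\begin{proof}
Let $\{\psi^a\}$ be a basis of $E^*$. By the Nullstellensatz, for
each $i$ there are $k\geq1$ and polynomials $p_a,p_\rho$ with
$$
x^{ku_i}=\sum_ap_a\langle F,\psi^a\rangle+\sum_\rho p_\rho R_\rho .
$$
Take the degree zero part for the grading by $\ZZ^{\cR}/M$. We may
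then assume that $p_a\in\CC[K]$, and that $p_\rho/x_\rho$ is a linear
combination of $x^m$ with $m\in M$, $m\cdot\rho\geq-1$ and
$m\cdot\rho'\geq0$ for $\rho'\neq\rho$. Consider
$$
v=x^{\dg}\Big(\sum_ap_a\otimes\psi^a
+\sum_\rho\frac{p_\rho}{x_\rho}\otimes G_\rho\Big)\in\cW_{F,G}.
$$
The contraction part of $d_{F,G}$ sends $v$ to $x^{ku_i+\dg}$. The
other part kills $v$. Indeed, in $\CC[L]$ the element $x^{\dg}p_a$ is
killed by all $y^n$ with $n\in\Delta^\vee$, the element
$x^{\dg}p_\rho/x_\rho$ is killed by all of them except possibly
$y^\rho$, and $G_\rho\wedge G_\rho=0$.

The embedding of $\cW_{F,G}$ into $\Fock_{M\oplus C}$ in the proof of
Proposition \ref{truncate} does not use regularity, and it sends
$x^{ku_i+\dg}$ to $|ku_i,0\rangle$. So this element is exact.
\end{proof}

\begin{example}\label{example}
Let $q_1,\dots,q_d$ be positive rational numbers whose sum is an
integer. Put $\dv=(q_1,\dots,q_d)$, $N=\ZZ^d+\ZZ\,\dv$ and
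$\dg=(1,\dots,1)$. Let $\Delta^\vee$ consist of the standard basis
vectors $\rho_i$, and take $E=M_\CC$ and $G_{\rho_i}=g_i\rho_i$ with
$g_i\neq0$. Then $G$ is regular. Let
$$
F=(x_1R^1,\dots,x_dR^d),
$$
where $R^i$ is a weighted homogeneous polynomial of degree $1-q_i$
and $x_j$ has degree $q_j$. By Proposition \ref{jacobian}, all
conclusions of Theorem \ref{main} hold as soon as the $R^i$ have no
common zero outside the origin. These are $(0,2)$ Landau--Ginzburg
orbifolds, and their cones are in general not reflexive.

Now let $d\geq2$ and $q_i=1/d$. Add $\dv$ to $\Delta^\vee$, with
$G_{\dv}=g_0\,\dv$. For $d=5$ these are the models of \cite{BK}. The
ring $\CC[C]$ is generated by $y_0=y^{\dv}$ and $y_i=y^{\rho_i}$ with
the relation $y_0^d=y_1\cdots y_d$, and the components of $G$ are
$g_iy_i+g_0y_0/d$. So $G$ is regular if and only if
$$
(-g_0)^d\neq d^d\,g_1\cdots g_d .
$$
Under this inequality and the same condition on the $R^i$, both
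chiral rings exist and all weight spaces are finite-dimensional, for
every $d$. No transversality to the coordinate strata is required.
\end{example}

For the rest of this section, assume that $\Delta$ and $\Delta^\vee$
consist of all lattice points of degree one in $K$ and $C$, and that
$\Delta$ spans $K$. In other words, $K$ and $C$ are dual reflexive
Gorenstein cones. Take $E=M_\CC$.

\begin{definition}
A pair $(F,G)$ is \emph{facial} if each $F_m$ lies in the linear span
of the smallest face of $K$ containing $m$, and each $G_n$ lies in
the linear span of the smallest face of $C$ containing $n$.
\end{definition}

Facial pairs automatically satisfy condition (2) of Definition
\ref{data}, and they form a vector space. Those with $F$ and $G$
regular form a Zariski open subset $\Omega$. It contains the $(2,2)$
pairs given by general scalar functions $f$ and $g$ \cite{BM}, and is
therefore nonempty and connected. Theorem \ref{main} and Proposition
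\ref{jacobian} apply at every point of $\Omega$.

Fix such $f$ and $g$, and denote the corresponding algebra by
$V_{f,g}$. For a face $\theta$ of $K$, let $R_1(\theta,f)$ be the
image of the span of the interior monomials of $\theta$ in the
quotient of $\CC[\theta]$ by the elements
$\sum_{m\in\Delta\cap\theta}f(m)(m\cdot n)x^m$, $n\in N$. Define
$R_1(\theta^*,g)$ in the same way for the dual face $\theta^*$. By
\cite[Theorem 10.2]{BM}, see also \cite{B4}, the cohomology of the
complex $\cW$ of this $(2,2)$ pair is isomorphic to the stringy
cohomology space
\begin{equation}\label{stringy}
\bigoplus_\theta R_1(\theta,f)\otimes R_1(\theta^*,g).
\end{equation}

By the \emph{elliptic genus} of $V_{F,G}$ we mean the collection of
Euler characteristics, with respect to $\delta$, of the joint
eigenspaces of $H_A$ and $H_B$. For $V_{f,g}$ it was studied in
\cite{BL}.

\begin{theorem}\label{nojump}
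For every $(F,G)\in\Omega$, both chiral rings of $V_{F,G}$ are
isomorphic as vector spaces to \eqref{stringy}. The elliptic genus of
$V_{F,G}$ equals that of $V_{f,g}$.
\end{theorem}

\begin{proof}
We show that the complex $\cW_{F,G}$ is independent of
$(F,G)\in\Omega$ up to isomorphism. The argument is the usual
uniqueness argument for locally free flabby sheaves on a fan
\cite{BBFK,BrL}.

For a face $\theta$ of $K$, let $A_\theta$ be the ring of polynomial
functions on its complex linear span. Since $F$ is facial, the rule
$$
\psi\longmapsto\sum_{m\in\Delta\cap\theta}\langle F_m,\psi\rangle x^m
$$
makes $\CC[\theta]$ a graded $A_\theta$-module, compatibly with
restriction to faces. This module is finitely generated because $F$
is regular. It is free because $\CC[\theta]$ is Cohen--Macaulay of
dimension $\dim\theta$. It surjects onto
$\CC[\partial\theta]=\varprojlim_{\tau\subsetneq\theta}\CC[\tau]$.

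Given a second choice $F'$, we construct isomorphisms between the two
module structures, compatible with restriction, by induction on
$\dim\theta$. The induction hypothesis identifies the two structures
on $\CC[\partial\theta]$. A graded free module that surjects onto it
is the direct sum of its minimal free cover and a free module that
maps to zero. The two complementary free modules have the same
Hilbert series, so they are isomorphic. This extends the isomorphism
to $\theta$. The same argument applies to $G$ and the faces of $C$.

Comparing monomial bases, we see that $\CC[L]$ is the inverse limit
of the rings $\CC[\theta]\otimes\CC[\tau]$ over the pairs of mutually
orthogonal faces $\theta\subseteq K$ and $\tau\subseteq C$. Hence
$\CC[L]$, as a bigraded module over
${\rm Sym}(N_\CC)\otimes{\rm Sym}(M_\CC)$, is independent of $(F,G)$
up to isomorphism. In terms of this module structure and dual bases
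$\{m_a\}$, $\{n_a\}$, the differential is
$$
d_{F,G}=\sum_an_a\otimes\iota(m_a)+\sum_am_a\otimes n_a\wedge .
$$
So all the complexes $\cW_{F,G}$ are isomorphic, and the first claim
follows from Theorem \ref{main}.

For the second claim fix $H_B=h$ and a value of $H_A$. By Proposition
\ref{truncate}(1), the joint eigenspace is the cohomology of a
complex $X^\bullet$ that is bounded below. Its terms are
finite-dimensional and independent of $(F,G)$, and its differentials
$D^\delta\colon X^\delta\to X^{\delta+1}$ depend linearly on $(F,G)$.
By Theorem \ref{main} it is exact in all degrees $\delta\geq k=h+d$.
The ranks of $D^{k-1}$ and $D^k$ are lower semicontinuous on $\Omega$
and add up to $\dim X^k$, so both are constant. The Euler
characteristic of the cohomology equals
$$
\sum_{\delta<k}(-1)^\delta\dim X^\delta+(-1)^k\,{\rm rank}\,D^{k-1},
$$
and is constant as well.
\end{proof}

\section{Open questions}\label{sec.open}
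\begin{question}
Theorem \ref{main} asks for regularity of $G$, but only for a
Jacobian condition on $F$. Are Jacobian conditions on both sides
enough for the cohomology of $\Fock_{M\oplus N}$ to have the same
properties?
\end{question}

\begin{question}
Theorem \ref{nojump} controls individual dimensions only in weight
zero. On which subvarieties of $\Omega$ does the weight one part
jump? This part is expected to contain the deformations of the
bundle.
\end{question}

\begin{question}
The isomorphisms of Theorem \ref{nojump} are only linear. Do the
products on the chiral rings reproduce the correlators of the
$(0,2)$ gauged linear sigma model?
\end{question}

\end{document}
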